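\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newcommand{\sh}{\operatorname{sh}}
\newcommand{\vart}{\mathcal T}
\newcommand{\vars}{\mathcal S}
\newcommand{\g}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cly}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}{Example}

\begin{document}

\title[Reversing the $q$-weighted Robinson-Schensted algorithm]{A short proof of the O'Connell-Pei theorem by reversing the insertion path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of O'Connell and Pei which evaluates the total weight with which their $q$-weighted Robinson-Schensted algorithm produces a given pair of tableaux. The proof runs the insertion path backwards. The reversed path obeys the insertion rule turned through $180^\circ$, so its weights add up to one automatically. The forward and backward weights of a path are then compared by listing which gaps of the tableau fall and which rise. The argument covers all words and every complex $q$ which is not a root of unity.
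\end{abstract}

\section{Introduction}

We give a short, self-contained proof of the main theorem of O'Connell and Pei~\cite{op}. Their algorithm is a deformation of column insertion in which a word $w$ produces each pair of tableaux $(P,Q)$ with some weight $\phi_w(P,Q)$. The theorem says that $\sum_w\phi_w(P,Q)$ is an explicit function of $P$ times an explicit function of $Q$, and this is what links the algorithm to $q$-Whittaker functions and to the $q$-TASEP. When $q=0$ the sum equals one, and the classical proof~\cite{schensted} is to undo the insertions one at a time. We show that the same can be done for general $q$, with a single table of four lines as the only calculation.

The proof in~\cite{op} rests on an intertwining relation. It is first established for auxiliary kernels on two consecutive levels of a Gelfand-Tsetlin pattern, by computing and summing three families of terms, and is then extended by induction on the size of the alphabet. Borodin and Petrov~\cite{bp} placed such two-level equations in a general theory of dynamics on Macdonald processes. Matveev and Petrov~\cite{mp} solved them for matrix inputs, with the dynamics of~\cite{op} as a limiting case. See also~\cite{pei} for a description by growth diagrams, and~\cite{kt} for a different correspondence built from flags over finite fields.

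The idea of proving an identity by exhibiting compatible forward and backward weights is not ours. It is the `bijectivisation' of Bufetov and Petrov~\cite{bup} (see also~\cite{bm} and the survey~\cite{petrov}), and it is akin to the old device of guessing the time reversal of a Markov chain~\cite{kelly}. The closest earlier work is that of Aigner and Frieden~\cite{af}, for permutations, and of Frieden and Schreier-Aigner~\cite{fs}, for zero-one matrices and hence words. They construct forward and backward weights for Macdonald polynomials with both parameters, and the algorithm of~\cite{op} is a degeneration of theirs. In that generality, normalisation is proved by Lagrange interpolation or an extension of it, and compatibility by an analysis of hook-length products.

Backward weights are determined by forward ones, so we claim no novelty for their existence. Our contribution is to obtain both of their required properties by inspection. They are the weights of a lattice walk with two choices at each step, so no sum has to be evaluated. Moreover, up to a common power of $q$, the forward and backward weights of a path consist of just the factors by which the weights of its two tableaux differ. We need no auxiliary kernels, no induction on the alphabet and no symmetric functions.

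Section 2 recalls the insertion algorithm and Section 3 defines its reverse. The theorem and the proposition behind it are stated in Section 4 and proved in Section 5.

\section{The $q$-weighted insertion algorithm}

Fix $l\ge1$ and a complex number $q$ which is not a root of unity; $q=0$ is allowed, with $0^0=1$. Write $[l]=\{1,\dots,l\}$ and
$$\g m=1-q^m,\qquad (m)_q=\g1\g2\cdots\g m,\qquad (0)_q=1.$$
Let $\vart_l$ be the set of semistandard tableaux with entries in $[l]$, and $\vars_n$ the set of standard tableaux with $n$ boxes. We identify $P\in\vart_l$ with the array $(\lambda^i_j)_{1\le j\le i\le l}$, where $\lambda^i_j$ counts the entries $\le i$ in row $j$, and we put $\lambda^i_j=0$ for $j>i$. The shape of $P$ is $\sh P=\lambda^l$. Quantities belonging to a second tableau $\tilde P$ carry a tilde.

An \emph{insertion path} for the letter $k\in[l]$ is a down/right path in $\mathbb Z^2$ which enters $(k,k)$ from above and ends with a step $(l,r)\to(l+1,r)$, for some $r\ge1$. It \emph{leads from $P$ to $\tilde P$} if $\tilde\lambda^i_j=\lambda^i_j+1$ whenever the path leaves $(i,j)$ to the right, and $\tilde\lambda^i_j=\lambda^i_j$ otherwise. At most one path leads from $P$ to $\tilde P$, and then $\sh\tilde P=\sh P+e_r$, where $e_r$ is the $r$th unit vector.

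At each of its points $(i,j)$ with $j\le i\le l$, the path moves right with weight $f$ or down with weight $1-f$. Here $f=1$ if $j=1$, and otherwise
\begin{equation}\label{f}
f=\begin{cases}
\g{\lambda^{i-1}_{j-1}-\lambda^i_j}\big/\g{\lambda^{i-1}_{j-1}-\lambda^{i-1}_j}&\text{after a horizontal step,}\\[2pt]
\g{\lambda^{i-1}_{j-1}-\lambda^i_j}&\text{after a vertical step.}
\end{cases}
\end{equation}
These are the weights $f_1$ and $f_0$ of~\cite[\S3]{op}. For $P,\tilde P\in\vart_l$, let $I_k(P,\tilde P)$ be the product of these weights along the path for $k$ leading from $P$ to $\tilde P$, or zero if there is no such path. The denominators are nonzero, since $\tilde\lambda^{i-1}$ is a partition.

Inserting the letters of a word in turn, and recording the successive shapes in a standard tableau, gives the weights $\phi_w(P,Q)$. That is, $\phi_\emptyset(\emptyset,\emptyset)=1$ and, when $\sh\tilde P=\sh\tilde Q$,
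\begin{equation}\label{phi}
\phi_{wk}(\tilde P,\tilde Q)=\sum_{P\in\vart_l:\ \sh P=\sh Q}\phi_w(P,Q)\,I_k(P,\tilde P),
\end{equation}
where $Q$ is $\tilde Q$ with its largest entry removed.

\section{The reverse algorithm}

The \emph{gaps} of an integer array $(\lambda^i_j)$ are the differences
$$a_{ij}=\lambda^i_j-\lambda^{i-1}_j,\qquad b_{ij}=\lambda^{i-1}_j-\lambda^i_{j+1},\qquad c_{ij}=\lambda^i_j-\lambda^i_{j+1},$$
for $1\le j\le i\le l$. The array is a tableau if and only if its rows interlace, that is, all the $a_{ij}$ and $b_{ij}$ are nonnegative. Note that $b_{ii}=0$. When the point $(i,j)$ is understood we drop the subscripts, and for $j>1$ we write $b'=b_{i,j-1}$ and $c'=c_{i-1,j-1}$. Then
$$c=a+b,\qquad c'=a+b',$$
and the two weights in \eqref{f} are $\g{b'}/\g{c'}$ and $\g{b'}$. A half-turn of Figure~\ref{fig} exchanges $b',c'$ with $b,c$, which suggests how to go backwards.

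\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5,font=\small]
\draw[gray] (0,0) rectangle (1,1);
\draw[gray] (-1,-1) rectangle (0,0);
\draw[thick] (-1,0)--(1,0);
\draw[thick] (0,-1)--(0,1);
\node[circle,draw,fill=white,inner sep=2pt] at (0,0) {$a$};
\node[left] at (0,.6) {$b$};
\node[right] at (0,-.6) {$b'$};
\node at (.5,.5) {$c$};
\node at (-.5,-.5) {$c'$};
\node[right] at (1,0) {$\lambda^i_j$};
\node[right] at (1,1) {$\lambda^i_{j+1}$};
\node[left] at (-1,0) {$\lambda^{i-1}_j$};
\node[left] at (-1,-1) {$\lambda^{i-1}_{j-1}$};
\end{tikzpicture}
\caption{The gaps around the point $(i,j)$. The entries of the array sit on the horizontal edges.}
\label{fig}
\end{figure}

Suppose that $\tilde P\in\vart_l$ has a removable box in row $r$, so that $\tilde c_{lr}>0$. The \emph{deletion walk} begins with the step $(l+1,r)\to(l,r)$. From each point it then moves left with weight $h$ or up with weight $1-h$, where
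\begin{equation}\label{h}
h=\begin{cases}
\g{\tilde b}/\g{\tilde c}&\text{after a horizontal step,}\\
\g{\tilde b}&\text{after a vertical step.}
\end{cases}
\end{equation}
We forbid two kinds of move, both of weight zero: moving left when $\tilde b=0$, and moving up after a horizontal step when $\tilde a=0$. No denominator then vanishes, because $\tilde c_{lr}>0$ and, after a move left from $(i,j)$, we have $\tilde c_{i-1,j}\ge\tilde b_{ij}>0$.

As $\tilde b_{ii}=0$, the walk stays in the triangle $j\le i$ until it moves up from a diagonal point $(k,k)$. It then stops, having traced an insertion path for $k$ in reverse. If $P$ is the array from which this path leads to $\tilde P$, we write $D_k(\tilde P,P)$ for the product of the weights of the moves. If no walk produces $k$ and $P$, we put $D_k(\tilde P,P)=0$.

\begin{exa}\label{ex}
Let $l=3$ and $\tilde P=11123/23$, with rows separated by a stroke. Deleting from the first row has four outcomes:
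$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
k&P&D_k(\tilde P,P)&I_k(P,\tilde P)\\\hline
1&1123/23&\g2^2/\g3^2&1\\
2&1113/23&q^2\g1\g2/\g3^2&q^2\\
2&1112/33&q^2\g1^2/\g3&q^2\g2\g3/\g4\\
3&1112/23&q^3\g1/\g3&q^3
\end{array}$$
\end{exa}

\section{Main result}

For $P\in\vart_l$, the weight $\kappa$ of~\cite[\S4]{op} is, in terms of gaps,
$$\kappa(P)=\prod_{1\le j<i\le l-1}(c_{ij})_q\Big/\prod_{1\le j<i\le l}(a_{ij})_q(b_{ij})_q.$$
For $Q\in\vars_n$, let $r_m$ be the row containing $m$ and $\mu^m$ the shape formed by the entries $\le m$, and put\footnote{In the 2012 preprint of~\cite{op} the range of this product is misprinted. The product over all $n$ entries is the one used in the proof there.}
$$\rho(Q)=\prod_{m=1}^n\g{\mu^m_{r_m}-\mu^m_{r_m+1}}.$$

\begin{thm}[O'Connell and Pei]\label{main}
If $P\in\vart_l$ and $Q\in\vars_n$ have the same shape $\lambda$, then
$$\sum_{w\in[l]^n}\phi_w(P,Q)=(\lambda_l)_q^{-1}\kappa(P)\rho(Q).$$
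\end{thm}

Write $W(P)=(\lambda_l)_q^{-1}\kappa(P)$. Since $b_{ii}=0$ and $a_{ii}=c_{ii}=\lambda^i_i$, this normalisation amounts to including the diagonal in both products:
\begin{equation}\label{W}
W(P)=\prod_{1\le j\le i\le l-1}(c_{ij})_q\Big/\prod_{1\le j\le i\le l}(a_{ij})_q(b_{ij})_q.
\end{equation}
The theorem follows from the fact that deletion reverses insertion with respect to $W$.

\begin{prop}\label{rev}
Let $\lambda$ be a partition and let $\tilde P\in\vart_l$ have shape $\lambda+e_r$. Then
\begin{equation}\label{one}
\sum_{k=1}^l\ \sum_{P\in\vart_l:\ \sh P=\lambda}D_k(\tilde P,P)=1,
\end{equation}
and, for each term of this sum,
\begin{equation}\label{bal}
W(P)\,I_k(P,\tilde P)=\g{\tilde c_{lr}}\,W(\tilde P)\,D_k(\tilde P,P).
\end{equation}
\end{prop}

For instance, in the third line of Example~\ref{ex} we have $W(P)=\g4/(\g1^3\g2^2)$, $W(\tilde P)=\g3/(\g1^5\g2)$ and $\tilde c_{31}=3$. Both sides of \eqref{bal} equal $q^2\g3/(\g1^3\g2)$.

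Summing \eqref{bal} over $k$ and $P$ gives the intertwining relation of~\cite{op}, up to normalisation. Without the summation we get a version of the theorem for a single word. Let $\bar\phi_{P,Q}(w)$ be the total weight with which successive deletions from rows $r_n,\dots,r_1$, starting from $P$, produce the letters $w_n,\dots,w_1$.

\begin{cly}\label{word}
In the setting of Theorem~\ref{main}, for every $w\in[l]^n$,
$$\phi_w(P,Q)=W(P)\,\rho(Q)\,\bar\phi_{P,Q}(w).$$
\end{cly}

In particular, if $0\le q<1$ and the letters of $w$ are independent and identically distributed, then deletion samples the conditional law of $w$ given $(P,Q)$. Indeed, all the words which can produce $P$ have the same content, and hence the same probability.

\section{Proofs}

\subsection{Proof of Proposition \ref{rev}}

Take an insertion path ending in row $r$, and let $P$ be the integer array from which it leads to $\tilde P$. At a point $(i,j)$, the entry $\lambda^{i-1}_j$ is raised if and only if the path enters from the left, and $\lambda^i_j$ is raised if and only if it leaves to the right. The two entries forming a $b$-gap are never both raised, since the path does not go up. The same holds for a $c$-gap, since the path crosses each strip $[i,i+1]\times\mathbb R$ at most once. So, in passing from $P$ to $\tilde P$, the gaps fall or rise by one as in the table below. When $P$ is a tableau, the weights in the table come from \eqref{f}, \eqref{h} and the identity
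$$1-\g y/\g{x+y}=q^y\g x/\g{x+y}.$$
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{cc|cc|cc}
\text{step in}&\text{step out}&\text{falls}&\text{insertion weight}&\text{rises}&\text{deletion weight}\\\hline
\rightarrow&\rightarrow&b',\ c'&\g{b'}/\g{c'}&b,\ c&\g{\tilde b}/\g{\tilde c}\\
\rightarrow&\downarrow&a,\ c'&q^{b'}\g{a}/\g{c'}&b&\g{\tilde b}\\
\downarrow&\rightarrow&b'&\g{b'}&a,\ c&q^{\tilde b}\g{\tilde a}/\g{\tilde c}\\
\downarrow&\downarrow&\text{none}&q^{b'}&\text{none}&q^{\tilde b}
\end{array}$$
When $j=1$, only the first and third lines occur, and the primed gaps and their factors are to be omitted. As $(i,j)$ runs along the path, the table lists every change in a gap appearing in \eqref{W} exactly once. It lists just one other change, the rise of $c_{lr}$.

The array $P$ is a tableau if and only if every $a$- or $b$-gap which rises is positive in $\tilde P$. By the `rises' column, this says that the reversed path makes no forbidden move. Hence the deletion walks are exactly the reversals of the paths leading to $\tilde P$ from tableaux of shape $\lambda$. The walk has bounded length, and at each stage the weights of the permitted moves add up to one. This proves \eqref{one}.

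If no path for $k$ leads from the tableau $P$ to $\tilde P$, both sides of \eqref{bal} vanish. Otherwise, for a gap $g$ appearing in \eqref{W}, put $\epsilon(g)=1$ if it is in the denominator and $\epsilon(g)=-1$ if it is in the numerator, and set
$$F=\prod_{g\text{ falls}}\g g^{\epsilon(g)},\qquad R=\prod_{g\text{ rises}}\g{\tilde g}^{\epsilon(g)}.$$
Since $(m)_q=\g m\,(m-1)_q$, we have
\begin{equation}\label{min}
W(P)\,F=\prod_g\big(\min(g,\tilde g)\big)_q^{-\epsilon(g)}=W(\tilde P)\,R.
\end{equation}
Multiplying the weights in the table along the path gives
\begin{equation}\label{read}
I_k(P,\tilde P)=q^sF,\qquad \g{\tilde c_{lr}}\,D_k(\tilde P,P)=q^sR,
\end{equation}
where $s$ is the sum of $b_{ij}$ over the vertical steps $(i,j+1)\to(i,j)$. The exponent is the same in both formulas because such a step contributes $q^{b_{ij}}$ to the insertion weight and $q^{\tilde b_{ij}}$ to the deletion weight, and this gap neither falls nor rises. (The initial step has $b_{kk}=0$ and contributes to neither.) Now \eqref{min} and \eqref{read} give \eqref{bal}.\qed

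\subsection{Proof of Theorem \ref{main} and Corollary \ref{word}}

We use induction on $n$, both statements being trivial for $n=0$. Let $\tilde P\in\vart_l$ and $\tilde Q\in\vars_{n+1}$ have the same shape, and let $Q$ be obtained from $\tilde Q$ by removing $n+1$ from its row $r$. Then $\rho(\tilde Q)=\g{\tilde c_{lr}}\rho(Q)$. With $P$ running over the tableaux in $\vart_l$ of shape $\sh Q$, we get from \eqref{phi}, the induction hypothesis, \eqref{bal} and \eqref{one} that
\begin{align*}
\sum_{w\in[l]^n}\sum_{k=1}^l\phi_{wk}(\tilde P,\tilde Q)
&=\rho(Q)\sum_{k,P}W(P)\,I_k(P,\tilde P)\\
&=\rho(\tilde Q)\,W(\tilde P)\sum_{k,P}D_k(\tilde P,P)=\rho(\tilde Q)\,W(\tilde P).
\end{align*}
This proves the theorem. With $w$ and $k$ held fixed, the same steps give
$$\phi_{wk}(\tilde P,\tilde Q)=\rho(\tilde Q)\,W(\tilde P)\sum_PD_k(\tilde P,P)\,\bar\phi_{P,Q}(w).$$
The last sum is $\bar\phi_{\tilde P,\tilde Q}(wk)$ by definition, which proves the corollary.\qed

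\end{document}
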